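\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{prob}{Problem}
\newtheorem{claim}{Claim}
\tikzset{vx/.style={circle,fill,inner sep=1.6pt},
         wx/.style={circle,draw,fill=white,inner sep=1.6pt}}

\begin{document}

\title{\bf On connectivity and the size of matchings in $k$-planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $k$-planar if it can be drawn with at most $k$ crossings on each edge. By Tutte's theorem, every 4-connected planar graph on $n$ vertices has a matching of size $\lfloor n/2\rfloor$. Biedl, and Huang, Ouyang and Dong, asked whether high connectivity has the same effect on 1-planar graphs. We answer this question for every $k$: connectivity can force such a matching in an infinite class of $k$-planar graphs if and only if $k\le 3$. Connectivity 6, 8 and 10 suffices for $k=1,2,3$, respectively, and 10 is best possible. For $k\ge4$, whenever there are infinitely many $t$-connected $k$-planar graphs, infinitely many of them have no matching covering more than a fixed proportion, less than one, of the vertices. In particular, Tutte's theorem has no analogue for any $k\ge 4$.
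\end{abstract}

\section{Introduction}

Drawings of graphs are assumed to be {\em good}: edges are simple arcs, adjacent edges do not cross, two edges cross at most once, and no three edges cross at one point. A graph is {\em $k$-planar} if it has a drawing in which no edge is crossed more than $k$ times. Such graphs are sparse, so their connectivity is bounded. For $k=0,1,2,3$ it is at most $5,7,9,10$, respectively \cite{PT,PRTT}.

A matching of an $n$-vertex graph is {\em near-perfect} if it has $\lfloor n/2\rfloor$ edges. Tutte \cite{Tu} proved that 4-connected planar graphs are Hamiltonian, so they have near-perfect matchings. Nishizeki and Baybars \cite{NB} gave tight bounds for planar graphs of lower connectivity. The corresponding study of 1-planar graphs was begun by Biedl and Wittnebel \cite{BW}, who treated minimum degrees 3, 4 and 5. The other two cases were settled by Huang, Ouyang and Dong and by Chen and Li.

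\begin{theo}[\cite{HOD,CL}]
A 1-planar graph on $n$ vertices has a matching of size at least $\frac{3n+4}{7}$ if its minimum degree is 6 and $n\ge36$, and of size at least $\frac{11n+12}{23}$ if its minimum degree is 7 and $n\ge92$. Both bounds are tight.
\end{theo}

Thus minimum degree never forces a near-perfect matching in 1-planar graphs. Connectivity 5 does not either \cite{Bi,Fa}. This led to the following question.

\begin{prob}[\cite{Bi,HOD}]\label{pr1}
Does every 6-connected, or every 7-connected, 1-planar graph have a near-perfect matching?
\end{prob}

Zhang, Huang and Ouyang \cite{ZHO} gave a positive answer for 6-connected graphs with a 1-planar drawing in which every two crossing edges lie on a common 4-cycle. For $k\ge2$, the results we know of concern optimal 2-planar graphs \cite{LZ}.

Behind Problem~\ref{pr1} lies a more general question: how many crossings per edge can be allowed before connectivity stops forcing near-perfect matchings? We determine the answer.

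\begin{theo}\label{main}
Let $k\ge1$. The following are equivalent.
\begin{enumerate}
\item[(a)] For some $t$, there are infinitely many $t$-connected $k$-planar graphs, and all of them have near-perfect matchings.
\item[(b)] $k\le3$.
\end{enumerate}
\end{theo}

The two directions come from the next two theorems. We write $c(H)$ for the number of components of a graph $H$.

\begin{theo}\label{pos}
Let $(k,t)$ be $(1,6)$, $(2,8)$ or $(3,10)$, and let $G$ be a $t$-connected $k$-planar graph. Then $c(G-S)\le |S|-2$ for every vertex cut $S$ of $G$. In particular, $G$ has a near-perfect matching.
\end{theo}

\begin{theo}\label{neg}
Let $3\le t\le 3k$, and suppose that there are infinitely many $t$-connected $k$-planar graphs. Then the following hold.
\begin{enumerate}
\item[(a)] For every $q$, some $t$-connected $k$-planar graph has a set of $t$ vertices whose removal leaves at least $q$ odd components.
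\item[(b)] For some $\eta>0$, there are $t$-connected $k$-planar graphs of arbitrarily large order $n$ with no matching of size $(\frac12-\eta)n$.
\end{enumerate}
\end{theo}

For $k\ge4$ every $k$-planar graph has connectivity at most $3k$, so Theorem~\ref{neg} covers all values $t\ge 3$. The least connectivity that forces a near-perfect matching, in the sense of Theorem~\ref{main}(a), is therefore as follows.
\begin{center}
\begin{tabular}{c|ccccc}
$k$ & 0 & 1 & 2 & 3 & $\ge4$\\ \hline
connectivity & 4 & 6 & 7 or 8 & 10 & none
\end{tabular}
\end{center}
We do not decide between 7 and 8 for $k=2$, nor whether the graphs in Theorem~\ref{pos} are Hamiltonian.

The case $k=1$ of Theorem~\ref{pos} is a short count, included to complete the classification; the work lies in $k\ge2$. Edge bounds for bipartite $k$-planar graphs \cite{An,BP} do not suffice, because components of $G-S$ may cross one another and then cannot be contracted to points. As in \cite{HOD,ZHO}, we contract uncrossed edges. We then use the face charges and wedges of Ackerman and Tardos \cite{AT,Ac}, while keeping track of the component to which each edge belongs. For Theorem~\ref{neg} we replace vertices by highly connected pieces, as Noguchi, Ota and Suzuki \cite{NOS} do for $k=1$. The largest connectivity of $k$-planar graphs is unknown in general, so we produce these pieces from the given graphs by branched coverings.

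Section~\ref{s2} fixes terminology and Section~\ref{s3} contains preliminary results. Theorem~\ref{pos} is proved in Section~\ref{s4}, and Theorems~\ref{neg} and~\ref{main} in Section~\ref{s5}. Section~\ref{s6} lists open problems.

\section{Terminology and notation}\label{s2}

Graphs are simple unless they are called multigraphs. For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $E(X,Y)$ be the set of edges between $X$ and $Y$. Let $odd(H)$ be the number of components of $H$ of odd order.

An edge of a drawing is {\em clean} if it is not crossed. The vertices and crossings are the {\em nodes} of the drawing. They cut the edges into {\em segments}, and together with these they form the associated plane graph. The {\em length} $|f|$ of a face is the length of its boundary walk; sides and corners of a face are counted along this walk. A side is {\em inner} if both of its ends are crossings. An {\em $i$-triangle} or {\em $i$-quadrilateral} is a face of length 3 or 4, respectively, with exactly $i$ corners at vertices. A face of length at least 5 is {\em long}.

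The edges at a vertex $v$ are divided into {\em fans}: two consecutive edges are put in the same fan when the corner between them lies in a 1-triangle. A clean edge is a fan by itself. Seen from $v$, the edges of any other fan are first crossed by one and the same edge, the {\em bar} of the fan, at consecutive crossings of the bar. So a fan has at most $k$ edges if no edge has more than $k\ge1$ crossings. A fan with one edge is a {\em single}. The number $d^*(v)$ of fans at $v$ equals the number of corners at $v$ that do not lie in 1-triangles.

\section{Preliminary results}\label{s3}

\begin{lemma}[Tutte--Berge \cite{Be}]\label{TB}
A maximum matching of a graph $G$ misses exactly $\max_{S\subseteq V(G)}\bigl(odd(G-S)-|S|\bigr)$ vertices.
\end{lemma}

\begin{lemma}\label{deg}
For $k\ge4$, every $k$-planar graph has minimum degree at most $3k$.
\end{lemma}

\begin{proof}
A $k$-planar graph on $n\ge3$ vertices has at most $6n-12$ edges if $k=4$ \cite{Ac}, at most $7(n-2)$ edges if $k=5$ \cite{BFKP}, and at most $3.81\sqrt{k}\,n$ edges for all $k\ge 2$ \cite{Ac}. Finally, $\lfloor7.62\sqrt k\rfloor\le3k$ for $k\ge6$.
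\end{proof}

Infinitely many 6-connected 1-planar graphs are given in \cite{NOS}. The next lemma shows that the other cases of Theorem~\ref{pos} are not vacuous either. A {\em fullerene} is a 3-connected cubic plane graph with faces of lengths 5 and 6. Fullerenes are cyclically 5-edge-connected \cite{Do}, they have girth 5, and their 5-cycles bound faces.

\begin{lemma}\label{ex}
There are infinitely many 9-connected 2-planar graphs and infinitely many 10-connected 3-planar graphs.
\end{lemma}

\begin{proof}
Let $P$ be a fullerene and let $F$ be the truncation of its dual, which is again a fullerene. The vertices of $F$ are the pairs $(e,f)$ in which $e$ is an edge of a face $f$ of $P$. For each $v\in V(P)$, the six pairs with $e$ incident with $v$ bound a hexagon $H_v$. In every face of $F$, join the vertices at distance two along the boundary. This gives a 9-regular 2-planar graph $G_2$.

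Take a 2-factor of $P$. Colour its regions black and white so that each of its cycles separates the two colours, and direct these cycles with black on the left. If $e$ is the edge directed out of $v$, add in $H_v$ the two long diagonals that have an end of the form $(e,f)$. The resulting graph $G_3$ is 3-planar. A vertex $(e,f)$ of $H_v$ receives no diagonal there exactly when the edge directed out of $v$ is the other edge of $f$ at $v$. This cannot happen at both ends of $e$, since $f$ would then lie to the left of one directed edge and to the right of another. So $G_3$ has minimum degree at least 10.

Let $S$ separate $G_2$ or $G_3$ into two parts $A$ and $B$. It remains to show that $|S|\ge10$ when $|A|,|B|\ge2$. The sets $N_F(A)$ and $N_F(B)$ are disjoint subsets of $S$, so we may assume $|N_F(A)|\le4$. Add to $A$ all vertices with at least two $F$-neighbours in $A$, obtaining $A'$. At most four edges of $F$ leave $A'$, so one side of this cut induces a forest, and that side has at most two vertices. The complement of $A'$ contains $B\cup N_F(B)$, so $A=A'$ is the set of ends of an edge. Now $S$ contains the four vertices at distance one from this edge in $F$. It also contains those at distance two, and there are at least six of them because the edge lies on at most two 5-cycles.
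\end{proof}

The following lemma is the main tool for Theorem~\ref{neg}.

\begin{lemma}\label{cover}
Let $t\ge3$. If there are infinitely many $t$-connected $k$-planar graphs, then their maximum degrees are unbounded.
\end{lemma}

\begin{proof}
Suppose that all of them have maximum degree at most $\Delta$, and take one, $G$, with more than $2t(\Delta+4)+2$ vertices. Draw $G$ on the Riemann sphere with a vertex $u$ at infinity. Then $H=G-u$ is drawn in $\mathbb C$ and is $r$-connected, where $r=t-1$. The faces and open segments of this drawing of $H$ will be called {\em cells}.

Let $z$ be a point of a cell. Let $H_z$ be obtained from $H$ by deleting the edge through $z$, if there is one. A cycle of $H_z$ {\em winds} if its winding number about $z$ is nonzero. For $Y\subseteq V(H)$, put $\varepsilon=1$ if $z$ lies on an edge with an end outside $Y$, and $\varepsilon=0$ otherwise. If $|Y|+\varepsilon<r$, then $K=H_z-Y$ is connected. Give $y\in Y$ weight 2 if the subgraph of $H_z$ induced by $V(K)\cup\{y\}$ has a winding cycle, and weight 1 otherwise. Let $w(Y)$ be the total weight. Call $Y$ {\em cheap} if $K$ has no winding cycle and $w(Y)+\varepsilon<r$. This depends only on the cell containing $z$.

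\begin{claim}
Some cell has no cheap set.
\end{claim}

Suppose not, and fix a cheap set $Y_C$ for each cell $C$, with corresponding graph $K_C$. For $z\in C$, a {\em branch} is a choice of a value $\theta(v)$ of $\arg(v-z)$ for every $v\in V(K_C)$ such that these values are continued into one another along the edges of $K_C$. Branches exist, are unique up to adding a constant in $2\pi\mathbb Z$, and can be continued as $z$ moves. If $C$ is a segment, they are also defined for $z$ in a thin neighbourhood of $C$. We take these neighbourhoods to be disjoint.

Let $z$ lie in a face $f$ and in the neighbourhood of a segment $\sigma$ of an edge $e$. Let $\theta$ and $\theta'$ be branches for $f$ and $\sigma$. We show that $\theta-\theta'$ is constant outside $Y_f\cup Y_\sigma$. Otherwise, let $B_1$ and $B_2$ be two of its level sets. Their neighbourhoods in $H-e$ lie in $Y_f\cup Y_\sigma$. Each neighbourhood has at least $r-\varepsilon$ vertices, where $\varepsilon$ refers to $Y_\sigma$. If a vertex in just one of $Y_f,Y_\sigma$ has neighbours in both $B_1$ and $B_2$, then the corresponding branch continues to two different values at that vertex, so it has weight 2. Therefore
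\[
2(r-\varepsilon)\le |N(B_1)|+|N(B_2)|\le w(Y_f)+w(Y_\sigma)\le (r-1)+(r-1-\varepsilon),
\]
which is impossible.

Hence the branches glue to a covering space of the plane with the nodes removed. Consider a small circle around a node. By the choice of $G$, some vertex $v$ other than this node lies outside $Y_C$ for all cells $C$ meeting the circle. As $z$ goes round the circle, $\theta(v)$ varies continuously and returns to its initial value. So the monodromy around each node is trivial, and hence so is the monodromy along every closed curve. But along a very large circle, $\theta(v)$ changes by $2\pi$. This proves the claim.

Choose $z$ in a cell without a cheap set, and not on an edge at $u$. Let $m$ be a prime larger than $\Delta$ and than the absolute values of all winding numbers of cycles of $H_z$. Lift the drawing of $G$ to the $m$-fold cyclic cover of the sphere branched at $z$ and $u$, which is again a sphere. The vertex $u$ has one lift, also denoted by $u$, and every other vertex has $m$ lifts. If $z$ lies on an edge $e$, regard the lift of $z$ as a new vertex $\tilde z$, adjacent to all lifts of both ends of $e$. We obtain a good $k$-planar drawing of a graph $\tilde G$ in which $u$ has degree more than $\Delta$. The next claim therefore gives a contradiction.

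\begin{claim}
$\tilde G$ is $t$-connected.
\end{claim}

Let $Z\subseteq V(\tilde G)$ with $|Z|<t$, and let $X$ be the set of vertices of $G$ with a lift in $Z$. Each vertex of $X$ is joined to a vertex outside $X$ by an edge other than $e$, and $\tilde z$, if present, has a neighbour outside $Z$. So it suffices to show that the lifts of the vertices outside $X$ all lie in one component of $\tilde G-Z$.

Suppose $u\notin Z$. The graph $G-X$, with $e$ also deleted when $\tilde z\in Z$, is connected. Lifting its paths joins all these lifts to $u$.

Now suppose $u\in Z$, and put $Y=X\setminus\{u\}$. If $\varepsilon=1$ and $\tilde z\notin Z$, then lifting paths of $H-Y$ joins all these lifts to $\tilde z$. Otherwise $|Y|+\varepsilon\le|Z|-1<r$, so $K=H_z-Y$ is connected. If $K$ has a winding cycle, its preimage is connected by the choice of $m$. If not, the preimage consists of $m$ copies of $K$. Since $Y$ is not cheap, $w(Y)+\varepsilon>|Z|-1$, and so some $y\in Y$ of weight 2 has only one lift in $Z$. As $m$ is prime, the $m$ lifts of $y$ link the copies of $K$ in a single cycle. The $m-1$ lifts outside $Z$ still connect them.
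\end{proof}

\begin{lemma}\label{ports}
Under the hypothesis of Lemma~\ref{cover}, for every $N\ge3$ some $t$-connected graph has a $k$-planar drawing whose outer face is bounded by a cycle of $N$ clean edges.
\end{lemma}

\begin{proof}
Take a $t$-connected $k$-planar graph $G$ with a vertex $u$ of degree at least $tN$. Replace $u$ by a small cycle of length $N$, each vertex of which receives at least $t$ consecutive edges of $u$. Let $Z$ be a set of fewer than $t$ vertices. If $Z$ misses the cycle, its removal leaves a connected graph because $G-Z$ is connected. Otherwise $G-u-Z$ is connected, and every remaining vertex of the cycle has a neighbour in it. Make the interior of the cycle the outer face.
\end{proof}

\section{The proof of Theorem~\ref{pos}}\label{s4}

The last sentence of Theorem~\ref{pos} follows from the inequality by Lemma~\ref{TB}. Suppose that $S$ is a vertex cut of $G$ with
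\[
q=c(G-S)\ge|S|-1,
\]
and choose $S$ as small as possible. Since $q\ge t-1\ge5$, every $s\in S$ has neighbours in at least three components of $G-S$; otherwise $S\setminus\{s\}$ would be a smaller such cut.

In Subsections~\ref{s41} and~\ref{s42} we simplify the drawing and describe its faces. In the remaining two subsections we prove that $q\le|S|-2$, a contradiction.

\subsection{Reducing the drawing}\label{s41}

A {\em model} is a loopless multigraph with vertex set $S\cup T$, drawn with at most $k$ crossings on each edge, together with a colouring of $T$ that uses exactly $q$ colours and satisfies the following conditions.
\begin{enumerate}
\item[(M1)] Every edge has an end in $T$, and its ends in $T$ have the same colour. This is the {\em colour of the edge}.
\item[(M2)] For every $s\in S$, the number $\gamma(s)$ of colours on the edges at $s$ is at least 3.
\item[(M3)] $|N(X)\cap S|+|E(X,T\setminus X)|\ge t$ for every nonempty monochromatic $X\subseteq T$.
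\end{enumerate}
The drawing of a model need not be good, and a self-crossing counts twice. Deleting the edges inside $S$ from $G$, and colouring each component of $G-S$ with its own colour, gives a model. Here (M3) holds because $N_G(X)$ separates $X$ from another component.

Let $M$ be a model with the fewest crossings, subject to this with the fewest vertices, and subject to this with the fewest edges. Applying (M3) to single vertices and to colour classes gives
\begin{equation}\label{basic}
\deg(v)\ge t\quad(v\in T),\qquad \sum_{s\in S}\deg(s)\ge\sum_{s\in S}\gamma(s)\ge tq .
\end{equation}

\begin{prop}\label{red}
\begin{enumerate}
\item[(a)] No edge of $M$ crosses itself, every clean edge joins $S$ to $T$, and no edge with an end in $S$ is parallel to another edge.
\item[(b)] Seen from an end in $T$, the first crossing of an edge is with an edge of another colour.
\item[(c)] Two edges cannot contain arcs that join the same two nodes, at least one of them a crossing, and carry equally many crossings.
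\end{enumerate}
\end{prop}

\begin{proof}
(a) We could shortcut a self-crossing, contract a clean edge inside $T$ and delete the resulting loops, or delete one of two parallel edges at $S$. Each operation gives a smaller model.

(b) Suppose that an edge at $v\in T$ is first crossed by an edge $xy$ of the same colour, where $x\in T$. Cut $xy$ at this crossing and lead both loose ends along the first edge to $v$. Delete a loop if one arises. This replaces $xy$ by $xv$ and $vy$ and removes a crossing. Condition (M3) survives: if $y\in S$, a set $X$ can lose the neighbour $y$ only when $x\in X$ and $v\notin X$, and then it gains the edge $xv$. If $y\in T$, no edge cut becomes smaller.

(c) Exchanging the two arcs, as in \cite{PRTT}, removes a crossing and increases the number of crossings on no edge.
\end{proof}

If the associated plane graph of $M$ is disconnected, we regard each of its components as drawn on its own sphere. By Proposition~\ref{red}, all faces have length at least 3, there is no 3-triangle, and every 2-triangle has one corner in $S$ and one in $T$. Euler's formula gives
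\begin{equation}\label{euler}
\sum_f(|f|-4)+2|E(M)|\le 4(|S|+|T|)-8 .
\end{equation}
A corner at a vertex of $S$ is {\em open} if its face is not a triangle. Assign charges as follows:
\begin{center}
\begin{tabular}{ll}
$d^*(v)-4$ to each $v\in T$, &\qquad $1$ to each open corner,\\
$|f|-4$ to each long face $f$, &\qquad $-1$ to each 0-triangle.
\end{tabular}
\end{center}
There are $2|E(M)|$ corners at vertices. In \eqref{euler}, cancel the term of each 1-triangle against its corner at a vertex, and the term of each 2-triangle against its corner in $S$. This shows that
\begin{equation}\label{total}
\text{the total charge is at most } 4|S|-8.
\end{equation}

\subsection{Wedges}\label{s42}

Start in a 0-triangle, or in a 1-triangle whose vertex lies in $S$, and leave it through an inner side. Pass straight through 0-quadrilaterals until a face of another kind is reached. The strip traversed is a {\em wedge}, and the last face is its {\em end face}. The two edges bounding the strip are its {\em rails}. A wedge from a 1-triangle is an {\em $S$-wedge}; it belongs to the fan containing its rails.

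A wedge is {\em short} if it passes through no 0-quadrilateral. It is {\em closed} if both rails end, at vertices, as soon as they enter the boundary of the end face. It is {\em half-closed} if exactly one of them does. See Figure~\ref{fw}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,font=\small]
\begin{scope}
\draw (0,0)--(-0.8,2); \draw (0,0)--(1.1,2.75);
\draw (-1.1,1)--(1.1,1); \draw (-0.8,2)--(1.4,2);
\node[wx,label=below:$s$] at (0,0){};
\node[vx,label=left:$x$] at (-0.8,2){};
\node at (0,2.25){$g$}; \node at (0,-1.7){(i)};
\end{scope}
\begin{scope}[xshift=4.5cm]
\draw (0.25,-0.625)--(-0.8,2); \draw (-0.25,-0.625)--(0.8,2);
\draw (-1.1,1)--(1.1,1); \draw (-0.8,2)--(0.8,2);
\node[vx,label=left:$v$] at (-0.8,2){};
\node[wx,label=right:$s$] at (0.8,2){};
\node at (0,-1.7){(ii)};
\end{scope}
\begin{scope}[xshift=9cm]
\draw (0.5,-1.25)--(-0.8,2); \draw (-0.4,-1)--(1.1,2.75);
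\draw (-1.7,1)--(1.3,1);
\draw (0.6,2.35)--(1.2,2.15); \draw (-1.2,0.7)--(-1.2,1.3);
\draw (0,-0.85)--(0.6,-0.65);
\node[vx] at (-0.8,2){}; \node[vx] at (-0.4,-1){}; \node[vx] at (1.3,1){};
\node at (0,1.2){$a$}; \node at (-0.45,0.45){$b$}; \node at (0.45,0.45){$c$};
\node at (0,-1.7){(iii)};
\end{scope}
\end{tikzpicture}
\caption{(i) A short $S$-wedge ending in a 1-quadrilateral with closing edge $g$. (ii) A closed wedge ending in a 2-quadrilateral. (iii) A 0-triangle with three half-closed wedges.}\label{fw}
\end{figure}

\begin{prop}\label{wedge}
\begin{enumerate}
\item[(a)] An end face is not a triangle. If it has length 4, then either it is a 1-quadrilateral and the wedge is half-closed, or it is a 2-quadrilateral and the wedge is closed. The latter does not occur for an $S$-wedge.
\item[(b)] At most one wedge enters a face through a given side. Two sides entered by $S$-wedges are never separated by exactly one side. Hence a long face $f$ is entered by at most $|f|/2$ $S$-wedges, and by at most two if $|f|\le6$.
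\item[(c)] The end face $f$ of a closed wedge, if long, has at most $|f|-4$ inner sides.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If the end face were a triangle, the rails would meet at both ends of the strip, contrary to Proposition~\ref{red}(a) or (c). In a 2-quadrilateral the ends of the rails are joined by a clean edge, so they are not both in $T$.

(b) A wedge can be traced back uniquely from its end face. If two $S$-wedges entered on either side of one side, the edge containing that side would have both ends in $S$.

(c) The four sides at the ends of the two rails are not inner.
\end{proof}

Suppose that a wedge ends in a 1-quadrilateral with vertex $x$. We speak of the {\em ending rail} and the {\em continuing rail}. The other edge at $x$ on this face is the {\em closing edge}; the bar of its fan at $x$ is the continuing rail. The fans at $x$ containing the ending rail and the closing edge each have at most $k-1$ edges, since their bars cross each other. Likewise, at the vertices of a 2-quadrilateral that ends a wedge, the fans containing the rails have at most $k-1$ edges.

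\subsection{The cases $k=1$ and $k=2$}

{\bf Case $k=1$.} All triangles are 2-triangles; let there be $p$ of them. A clean edge lies on at most two of them. So does a crossing, because no edge has both ends in $S$. Hence $M$ has at least $p/2$ clean edges and at least $p$ crossed edges, so $p\le\frac23|E(M)|$. Now \eqref{euler} gives $|E(M)|\le3(|S|+|T|)-6$, while \eqref{basic} gives $2|E(M)|\ge6|T|+6q$. Thus $q\le|S|-2$.

\medskip\noindent
{\bf Case $k=2$.} If $v\in T$ has $\sigma$ singles, then $2d^*(v)-\sigma\ge8$. So the charge of $v$ suffices to put a {\em token} worth $\frac12$ on each single at $v$. We redistribute the charge so that each fan at a vertex of $S$ gets half its number of edges, and nothing is left negative. Then \eqref{basic} and \eqref{total} give $4q\le4|S|-8$, as required.

Each open corner gives $\frac12$ to each of the two fans beside it. Each clean edge takes its own token. Let $F$ be a fan of $b$ crossed edges at $s\in S$, with a 2-triangle on $j$ of its two sides. It still needs $(b+j-2)/2$, which is supplied by the first two of the following rules.

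\begin{enumerate}
\item[1.] If $b=2$ and $j\ge1$, then $F$ takes $\frac12$ from the end face of its wedge if that face is long. Otherwise it takes the token of the ending rail, which is a single.
\item[2.] If $j=2$, the bar $e$ of $F$ joins two vertices $v,v'\in T$ and is crossed only by $F$. If $e$ is a single at $v$ or $v'$, then $F$ takes one such token. Otherwise $e$ has a partner in its fan at each end, and these partners give every edge of $F$ its second crossing. If $b=1$, the two partners are the same edge, which has no other crossing. The edge of $F$ is then a single at its end in $T$, and $F$ takes that token. If $b=2$, the end face of the wedge of $F$ is long, and $F$ takes another $\frac12$ from it.
\item[3.] All three wedges of a 0-triangle are short and closed. If one has a long end face, the triangle takes 1 from it. Otherwise each ends in a 2-quadrilateral, and the triangle takes the three tokens of the rails at their ends in $T$.
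\end{enumerate}

No token is taken twice. A fan takes only the token of one of its own edges, or of a bar that has both ends in $T$ and is crossed by that fan alone. None of the edges whose tokens are taken in this way contains a side of a 0-triangle; for the bar this uses Proposition~\ref{wedge}(a). A token in Rule 3 determines the 2-quadrilateral, since its bar has only two crossings.

A long face $f$ pays at most 1 through each inner side. If it is the end face of a closed wedge, it can afford this by Proposition~\ref{wedge}(c). Otherwise it pays only $S$-wedges, and Proposition~\ref{wedge}(b) suffices when $|f|\ge6$. When $|f|=5$, at most two $S$-wedges enter, and if there are two they enter through adjacent sides. If one of them takes 1, then it is short, and the two sides adjacent to its entry border 1-triangles at $v$ and $v'$. It is then the only $S$-wedge entering $f$. This completes the case $k=2$.

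\subsection{The case $k=3$}

Put $\alpha=\frac49$. We redistribute the charge so that each $s\in S$ gets at least $\alpha(\gamma(s)-1)$ and nothing is left negative. By \eqref{basic} and \eqref{total}, this gives
\[
\tfrac49(10q-|S|)\le4|S|-8,
\]
that is, $q\le|S|-\frac95$. Hence $q\le|S|-2$.

Every $v\in T$ has at least four fans. Call $v$ {\em rich} if it has at least five. If $v$ has $\sigma$ singles, then $3d^*(v)-2\sigma\ge10$, so $\sigma\le2(d^*(v)-4)$ when $v$ is rich. We can therefore put a {\em token} worth $\alpha$ on each single at a rich vertex. Since $1+2+3+3<10$,
\begin{equation}\label{rich}
\text{a vertex of $T$ with a single and another fan of at most two edges is rich.}
\end{equation}

A {\em run} at $s\in S$ is a maximal sequence of consecutive edges at $s$ with only triangles between them. Each open corner gives $\alpha$ to the run on either side and retains $\frac19$. A run consisting of one edge needs only $\alpha$, and we call its other $\alpha$ its {\em spare}. A fan at $s$ is {\em flanked} if it consists of crossed edges and has a 2-triangle on at least one side.

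\begin{prop}\label{need}
The vertex $s$ gets at least $\alpha(\gamma(s)-1)$, spares not counted, provided that it receives a further $\alpha$ for each of the following:
\begin{enumerate}
\item[(a)] each wedge of a flanked fan at $s$;
\item[(b)] each unflanked fan of three edges at $s$;
\item[(c)] each clean edge at $s$ that lies between two 2-triangles and whose two neighbouring edges at $s$ have different colours.
\end{enumerate}
\end{prop}

\begin{proof}
A run without a clean edge is an unflanked fan, and gets $\alpha$ for each of its edges. In any other run, clean edges alternate with flanked fans. The clean edges all have the same colour, since the bar of the fan between two consecutive ones joins their ends in $T$. Every change of colour between successive crossed edges of the run is paid for by (a) or (c).

If $s$ has an open corner, each run therefore gets at least $\alpha$ per colour. If not, the crossed edges at $s$ have at least $\gamma(s)-1\ge2$ colours. In their cyclic order there are then at least $\gamma(s)-1$ changes of colour.
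\end{proof}

We now specify these payments and those to the 0-triangles. The ways of taking a token are labelled (T1)--(T6). In each of them the vertex is rich by assumption or by \eqref{rich}.

\medskip\noindent
{\bf Payments for (c).} Let $vs$ be the clean edge. If $v$ is rich, take the token of $vs$ (T1). Otherwise the other fans at $v$ are three fans of three edges, so their bars have no other crossings. The bars of the two fans next to $vs$ are the neighbours of $vs$ at $s$. Consider the two corners of $v$ between these three fans. In the face at such a corner, $v$ is followed in each direction by a crossing and then by a vertex. If both faces had length 4, the bar of the middle fan would join the ends in $T$ of the other two bars, which would then have the same colour. So one of the faces is long. Take $\alpha$ from it, and call this a {\em corner payment}.

\medskip\noindent
{\bf Payments for (a) and (b).} Let $W$ be a wedge of a flanked fan $F$ with bar $e$. If the end face of $W$ is long, take $\alpha$ from it. Otherwise it is a 1-quadrilateral, with vertex $x\in T$ and closing edge $g$. There are three cases.
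\begin{enumerate}
\item[1.] $W$ is not short. Then the continuing rail has three crossings, so $g$ is a single at $x$. Take its token (T2).

\item[2.] $W$ is short, and one of its rails $f_1$ borders a 2-triangle with vertices $s$ and $v$. Let $f_2$ be the other rail. Then $e$ is a single at $v$. Indeed, the next edge of its fan would cross $f_1$ immediately after $e$, so it would be $g$. Then $f_2$ would end at $x$ and have the colour of $e$, contrary to Proposition~\ref{red}(b). Take the token of $e$ at $v$ (T3), unless a 0-triangle takes it by (T2) below.

In that exceptional case, $f_1$ is crossed successively by $e$, $g$ and a third edge $h$, and $f_1,g,h$ bound the 0-triangle. The edges $g$ and $h$ do not lie in one fan at $x$, since a wedge of the 0-triangle would then end in a triangle. So $g$ is a single at $x$. Take its token instead (T4).

\item[3.] $W$ is short and neither rail borders a 2-triangle at $s$. Then $F$ has three edges, and these account for all crossings of $e$. No two of them are parallel, so the ending rail is a single at $x$. Take its token (T5).
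\end{enumerate}
An unflanked fan of three edges is paid through one of its two wedges. If possible, we use a wedge that has a long end face or is not short, and proceed as above. Otherwise we apply (T5) to one of the two wedges.

\medskip\noindent
{\bf Payments to a 0-triangle.} Each of its three edges has at most one further crossing. Hence a wedge that is not short is closed. If some closed wedge has a long end face, take 1 from that face. Assume from now on that every closed wedge ends in a 2-quadrilateral.

Each closed wedge then supplies $\frac59$, as follows. Let $vs$ be the clean edge of its end face. Take the $\frac19$ retained by the open corner at $s$, and the token of $vs$ (T1). If $vs$ lies on two such faces, it is a run by itself, and the second face uses its spare in place of the token. So two closed wedges suffice.

For a half-closed wedge, we define a {\em standard payment} of $\alpha$ in three situations.
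\begin{itemize}
\item If the end face is long, it pays.
\item If the end face is a 1-quadrilateral with vertex in $T$, then the continuing rail has three crossings, and we take the token of the closing edge (T2).
\item If it is a 1-quadrilateral with vertex $s\in S$ and the ending rail is a run by itself at $s$, we take the spare of that run.
\end{itemize}

{\em Suppose that exactly one wedge is closed.} Let it leave through the edge $a$ and have rails $b$ and $c$. Choose the names so that $a$ has no crossing beyond its crossing with $c$, and let $x$ be the end of $a$ there. The wedge through $c$ is not closed, so it is half-closed, and $b$ has its further crossing there. Hence the closed wedge is short.

Take the standard payment of the wedge through $c$, if there is one. If there is none, then $x\in S$, and at $x$ the edge $a$ has a 1-quadrilateral on one side and a triangle on the other. This triangle contains the end $y$ of $c$ on the 2-quadrilateral, so it is a 2-triangle and $y\in T$. Now $c$ is a single at $y$, lying between two clean edges. Take its token (T6). In either case the 0-triangle receives $\frac59+\alpha=1$.

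{\em Suppose that no wedge is closed.} Each wedge uses one of the three further crossings, so all are half-closed, as in Figure~\ref{fw}(iii). Suppose that the wedge through $a$, with ending rail $b$, has no standard payment. Then $b$ ends at some $s\in S$, where it has a 1-quadrilateral on one side and a triangle on the other. So the further crossing of $a$ is with an edge $h$ ending at $s$. If the wedge through $b$ ends in a quadrilateral, its vertex is the other end of $h$, which lies in $T$. Hence the wedge through $b$ has a standard payment.

By the cyclic symmetry, at most one of the three wedges has no standard payment. That wedge takes the $\frac19$ retained by its open corner at $s$. The 0-triangle receives at least $2\alpha+\frac19=1$.

\medskip
It remains to check that all these payments can be made together.

\begin{prop}\label{once}
No retained $\frac19$, spare or token is used twice.
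\end{prop}

\begin{proof}
A 2-quadrilateral is the end face of at most one wedge. The 1-quadrilateral in the last case above ends no second wedge from a 0-triangle, because $a$ has no crossing beyond its crossing with $c$. So no $\frac19$ is used twice. If the spare of a crossed edge $b$ were used twice, there would be 0-triangles on both sides of one segment of $b$. The two edges crossing $b$ at the ends of this segment would violate Proposition~\ref{red}(c). The uses of the token and the spare of a clean edge are distinguished by the faces beside it.

Now consider the token of a crossed single $\ell$, with bar $\beta$. Each rule that can take it imposes the following conditions.
\begin{center}
\begin{tabular}{ll}
(T2) & $\ell$ has a 1-quadrilateral on one side, and $\beta$ has two more crossings on that side.\\
(T3) & $\beta$ ends in $S$ right after $\ell$, and lies there in a fan of at least two edges.\\
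(T4) & $\beta$ is crossed on both sides of $\ell$, and $\ell$ has at least two crossings.\\
(T5) & $\ell$ has an end in $S$, only one crossing, and a 1-quadrilateral on one side.\\
(T6) & $\ell$ lies between a 2-quadrilateral and a 2-triangle, where $\beta$ ends as a single.
\end{tabular}
\end{center}
These conditions determine the wedge or fan that takes the token, and a fan uses (T5) at most once. So no single rule takes it twice. In (T3), the edge $\ell$ is the bar of a fan of at least two edges, so it has at least two crossings. The conditions are therefore mutually exclusive, except possibly for (T2) with (T3) or (T5).

Suppose that the conditions of (T2) and (T3) both hold. The wedge in (T2) runs along $\beta$ from the direction of its end in $T$. So it comes from a 0-triangle, and this is the case in which we used (T4) instead of (T3).

Suppose that (T2) and (T5) both take the token. Then $\beta$ is the bar of a fan $f_1,f_2,f_3$ at a vertex of $S$, with $\ell=f_3$, say. The wedge in (T2) runs along $\beta$ and passes through the face beyond $\beta$ between $f_1$ and $f_2$. That face is not a triangle, by Proposition~\ref{wedge}(a). So it is a 0-quadrilateral, and the wedge is an $S$-wedge. Consequently the wedge with rails $f_1,f_2$ is not short, and $\beta$ ends in $S$ beyond $f_1$, so $f_1$ borders no 2-triangle at the vertex of the fan. The fan is thus unflanked and has a wedge that is not short, and (T5) is not applied to it.
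\end{proof}

\begin{prop}
Every long face $f$ pays at most $|f|-4$.
\end{prop}

\begin{proof}
The face pays at most 1 through each inner side. If it makes $p\ge1$ corner payments, it has at least $\max\{5,2p\}\ge4+\alpha p$ sides that are not inner, and the assertion follows. It also follows if $f$ is the end face of a closed wedge, by Proposition~\ref{wedge}(c).

Otherwise each payment is $\alpha$ and is made through an inner side. If $f$ has no vertex, it pays only $S$-wedges, and Proposition~\ref{wedge}(b) suffices. If $f$ has a vertex, it has at most $|f|-2$ inner sides, which suffices for $|f|\ge6$. The only remaining case is a pentagon $vX_1X_2X_3X_4$, with crossings $X_1,\dots,X_4$, that pays through all three inner sides.

No rail of the middle wedge ends at $f$, so it is an $S$-wedge. The other two wedges share as a rail the edge $c$ through $X_2X_3$. They are not both $S$-wedges, and they do not both come from 0-triangles, since $c$ would then have four crossings. So we may assume that an $S$-wedge enters through $X_1X_2$, and that a 0-triangle lies across $X_3X_4$. Its edges are $c$, the edge $a$ through $X_3X_4$, and the edge $b$ through $vX_4$. The end of $c$ beyond $X_2$ and the end of $a$ beyond $X_3$ lie in $S$.

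The other ends of $a$ and $c$ lie in $T$, so the wedge through $b$ does not end in a 2-quadrilateral. Since $f$ makes a standard payment, the 0-triangle must therefore have no closed wedge. Then $a$ has no crossing beyond $X_3$, so the middle wedge is short and its fan has bar $c$. On one side of its two rails, $c$ ends in $S$. On the other side, $c$ is crossed by $b$, which is not in the fan by Proposition~\ref{wedge}(a). So this fan has two edges and is unflanked. It takes no payment, a contradiction.
\end{proof}

By Proposition~\ref{need}, the case $k=3$ follows, and Theorem~\ref{pos} is proved.\hfill$\Box$

\section{The proofs of Theorems~\ref{neg} and~\ref{main}}\label{s5}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55,font=\small]
\foreach \y in {-2,0,2}{\draw[thick] (-5,0)--(-3,\y)--(3,\y)--(5,0);}
\foreach \x in {-1,1}{\draw[thick] (\x,-2)--(\x,2);}
\foreach \x in {-2,0,2}{\draw[dashed] (0,-5)--(\x,-3)--(\x,3)--(0,5);}
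\foreach \y in {-1,1}{\draw[dashed] (-2,\y)--(2,\y);}
\foreach \x in {-1,1}{\foreach \y in {-2,0,2}{
  \node[vx] at (\x,\y){}; \node[wx] at (\y,\x){};}}
\node[vx,label=left:$a$] at (-5,0){}; \node[vx,label=right:$a'$] at (5,0){};
\node[wx,label=above:$b$] at (0,5){}; \node[wx,label=below:$b'$] at (0,-5){};
\end{tikzpicture}
\caption{The replacement for two crossing edges $aa'$ and $bb'$. Each line between two vertices stands for $k$ parallel edges.}\label{fg}
\end{figure}

We first describe a replacement for two crossing edges $aa'$ and $bb'$, shown in Figure~\ref{fg}. Replace $aa'$ by three paths from $a$ to $a'$, each with two inner vertices, and join each inner vertex of the middle path to the corresponding vertices of the other two. The resulting graph is 3-edge-connected: there are three edge-disjoint paths from $a$ to $a'$, and from each inner vertex to $\{a,a'\}$. Replace $bb'$ in the same way, and overlay the two graphs so that every edge is crossed exactly once. Finally, replace every edge by $k$ parallel edges. We obtain two disjoint $3k$-edge-connected multigraphs, drawn with $k$ crossings on each edge.

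\medskip\noindent
{\bf Proof of Theorem~\ref{neg}.} Fix $q>t$ and a drawing of $K_{t,q+1}$. Call the vertices in its class of size $t$ {\em hubs}, and choose the outer face to contain a vertex of the other class, the {\em root}. Place $j\ge1$ copies of this drawing side by side, and join their roots by a path of clean edges. Subdivide the edges so that each is crossed at most once, crossing edges are not adjacent, and the edges at hubs are clean. Let $S$ be the set of the $jt$ hubs. Deleting $S$ leaves $jq+1$ trees.

Replace every clean edge not incident with a hub by $t$ parallel edges, and every crossing pair as in Figure~\ref{fg}. Since $t\le3k$, each tree becomes a $t$-edge-connected multigraph. All degrees are bounded by some $d=d(k,q)$.

Take a graph from Lemma~\ref{ports} with $N=d+t$. Replace each vertex outside $S$ by a small copy of it. Attach the edges at that vertex, in their cyclic order, to distinct vertices of the outer cycle, leaving $t$ consecutive vertices unused. Each of the $jq+1$ multigraphs becomes a $t$-connected graph. Indeed, after fewer than $t$ vertices are deleted, every copy is still connected, and fewer than $t$ edges between copies have been lost. If one of these graphs has even order, add a vertex joined by clean edges to the $t$ unused vertices of one of its copies. This keeps it $t$-connected.

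Call the resulting graph $G$. Its drawing is good and $k$-planar, and $G-S$ has $jq+1$ components, all odd. Any two components that meet the same copy of $K_{t,q+1}$ are joined by $t$ disjoint paths through its hubs. The component containing the roots meets all $j$ copies, and every hub has degree $q+1>t$. Hence $G$ is $t$-connected.

Taking $j=1$ proves (a). For (b), fix $q=t+1$. Then $|V(G)|\le Cj$ for a constant $C$ independent of $j$, while every matching misses at least $jq+1-jt>j$ vertices by Lemma~\ref{TB}. So we may take $\eta=1/(2C)$.\hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem~\ref{main}.} For $k\le3$, statement (a) follows from Theorem~\ref{pos}, Lemma~\ref{ex} and the examples in \cite{NOS}. Let $k\ge4$, and suppose that there are infinitely many $t$-connected $k$-planar graphs. There are infinitely many 3-connected planar graphs, so we may assume $t\ge3$. By Lemma~\ref{deg} we have $t\le3k$, and Theorem~\ref{neg} shows that (a) fails.\hfill$\Box$

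\medskip
By Lemma~\ref{ex}, Theorem~\ref{neg} also applies to $(k,t)=(2,6)$ and $(3,9)$. This gives the lower bounds for $k=2$ and $k=3$ in the table of Section~1.

\section{Further study}\label{s6}

One entry of the table is not determined.

\begin{prob}
Does every 7-connected 2-planar graph have a near-perfect matching?
\end{prob}

A positive answer would make $3k+1$ the exact threshold for both $k=2$ and $k=3$. There is little room, since bipartite 2-planar graphs can have $3.5n-O(1)$ edges \cite{An}.

Theorem~\ref{neg} shows that no connectivity forces a Hamiltonian path in an infinite class of $k$-planar graphs when $k\ge4$. For $k\le3$, Theorem~\ref{pos} shows that the usual obstruction, a cut leaving too many components, does not occur. So an analogue of Tutte's theorem is possible only in the following three cases. The first was raised in \cite{HMS,Bi,Fa}.

\begin{prob}
For $k=1,2,3$, is every $k$-planar graph of connectivity at least $2k+4$ Hamiltonian?
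\end{prob}

\end{document}
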